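\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\title{Four-coloring Eulerian triangulations:\\
the sharp bound on the torus and a polynomial bound in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Eulerian triangulation of the torus with representativity at
least $8$ is $4$-colorable. This is best possible and confirms a conjecture of
Bria\'nski, Kr\'al', Lamaison and Shu, who proved the statement with $10$ in place
of $8$. We also show that on the orientable surface of genus $g$, representativity
of order $g^2\log^3 g$ suffices. This gives a polynomial bound in a theorem of
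Hutchinson, Richter and Seymour. The proofs need no computer.
\end{abstract}

\section{Introduction}

A triangulation of a surface is \emph{Eulerian} if all its degrees are even. The
\emph{representativity} of an embedded graph is the least number of times a
non-contractible closed curve meets the graph.

\paragraph{Previous results.}
Hutchinson, Richter and Seymour~\cite{HRS} proved the following conjecture of
Collins and Hutchinson~\cite{CH}: for every $g\ge1$ there is an integer $r_g$ such
that every Eulerian triangulation of the orientable surface of genus $g$ with
representativity at least $r_g$ is $4$-colorable. From now on $r_g$ denotes the
least such integer. The proof in~\cite{HRS} uses graph minor theory and states no
explicit bound.

For the torus, Bria\'nski, Kr\'al', Lamaison and Shu~\cite{BKLS} proved that
$8\le r_1\le10$ and conjectured that $r_1=8$. The lower bound comes from the Cayley
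graph $\Gamma(\Z_{37},\{1,10,11\})$, which is not $4$-colorable (Yeh and
Zhu~\cite{YZ}) and triangulates the torus with representativity
$7$~\cite[Section~4]{BKLS}. To our knowledge, the upper bound $10$ has not been
improved, and no bound on $r_g$ polynomial in $g$ has been proved.

\paragraph{New results.}
Our main theorem proves the conjecture of~\cite{BKLS}.

\begin{theorem}\label{thm:torus}
Every Eulerian triangulation of the torus with representativity at least $8$ is
$4$-colorable. Consequently $r_1=8$.
\end{theorem}

\begin{theorem}\label{thm:genus}
There is an absolute constant $C$ such that $r_g\le Cg^2\log^3(g+1)$ for every
$g\ge1$. For Eulerian triangulations of the orientable surface of genus $g$ whose
faces can be properly $2$-colored, representativity at least $Cg\log(g+1)$ already
implies $4$-colorability.
\end{theorem}

\paragraph{Method and credit.}
The proof in~\cite{BKLS} finds four disjoint homotopic cycles by means of a
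centrally symmetric polygon introduced by Schrijver~\cite{Sch}. Its authors explain
why this approach seems to stop at $10$. In the critical case we use, together with
the symmetric polygon, a larger polygon that need not be symmetric: the Newton
polygon of the perfect matchings of the dual graph. Its vertices lie in a single
coset of $3\Z^2$. This forces it to contain a point that yields a $4$-coloring,
unless it is one particular triangle. In that case the triangulation has a
homomorphism to a $4$-colorable graph on $49$ vertices.

Height functions and Newton polygons of matchings are standard in the theory of
dimers~\cite{Thu,KOS}. Cocycles were used to color locally planar graphs by DeVos,
Goddyn, Mohar, Vertigan and Zhu~\cite{DGMVZ}. Bang, Dvo\v r\'ak, Heath and
Lidick\'y~\cite{BDHL} combined polytopes of homology classes with flatness theorems
to $3$-color even-faced graphs. Our Lemmas~\ref{lem:dual} and~\ref{lem:lift} follow
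their approach, and the case of monodromy of order two below can also be deduced
from their results. Homomorphisms to the triangular grid appear in a related
setting in~\cite{DMSS}. The recoloring across layers at the end of
Section~\ref{sec:genus} follows~\cite{HRS,BKLS}.

Besides standard facts on linear programming and bipartite matchings, we use two
results from the geometry of numbers. Call a convex body $P=-P$ in $\R^n$
\emph{$s$-wide} if $\max_{\varphi\in P}\langle\varphi,\gamma\rangle\ge s$ for every
non-zero $\gamma\in\Z^n$.

\begin{theorem}[Schrijver~\cite{Sch}; see also {\cite[Section~2]{BKLS}}]
\label{thm:sch}
If $P\subseteq\R^2$ is $s$-wide, then $\frac{3s}{4}e\in P$ for some primitive vector
$e\in\Z^2$.
\end{theorem}

\begin{theorem}[Banaszczyk~\cite{Ban}]\label{thm:ban}
There is an absolute constant $C_0$ such that if $P\subseteq\R^n$ is $s$-wide and
$s>0$, then $\Z^n+\frac{C_0n(1+\log n)}{s}P=\R^n$.
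\end{theorem}

Theorem~\ref{thm:ban} is needed only for Theorem~\ref{thm:genus}.

\section{Cocycles and two coloring rules}

Let $G=(V,E)$ be a triangulation of a closed orientable surface $\Sigma$ of genus
$g\ge1$. Throughout, $r$ is the length of a shortest non-contractible cycle of $G$.
A cycle can be perturbed to a curve that meets $G$ only in the vertices of the
cycle, so $r$ is at least the representativity.

Let $\wt G=(\wt V,\wt E)$ be the lift of $G$ to the universal cover, $\pi$ the group
of deck transformations, and $H=H_1(\Sigma;\Z)\cong\Z^{2g}$ its abelianization. We
write $\wt U$ for the preimage of $U\subseteq V$, and identify functions on $U$ with
$\pi$-invariant functions on $\wt U$.

\subsection{Cocycles}

Fix an orientation of the edges. A \emph{cocycle} is a vector $\omega\in\R^E$ whose
signed sum around every face is zero. Summing along closed walks defines its
\emph{class} $[\omega]\in\Hom(H,\R)$. A class is \emph{integral} if it lies in
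$\Hom(H,\Z)$. Every cocycle has a \emph{potential} $f\colon\wt V\to\R$, which
increases by $\omega(e)$ along every lift of every edge $e$. It satisfies
\[
 f(\gamma v)=f(v)+[\omega](\gamma)\qquad(\gamma\in\pi,\ v\in\wt V).
\]

For $A\subseteq E$, let $H_A\le H$ be generated by the classes of the cycles
contained in $A$, and put
\[
 P_A=\{[\omega]:\ \omega\text{ is a cocycle},\ |\omega|\le1\text{ on }E,\
 \omega=0\text{ on }A\}.
\]
Call $A$ \emph{$s$-closed} if every cycle of $G$ whose class is not in $H_A$ has at
least $s$ edges outside $A$. Every set is $1$-closed, and the empty set is
$r$-closed.

\begin{lemma}\label{lem:dual}
The set $P_A=-P_A$ is a polytope with integral vertices, and $H/H_A$ is
torsion-free. If $A$ is $s$-closed, then $\max_{\varphi\in P_A}\varphi(\gamma)\ge s$
for every $\gamma\in H\setminus H_A$.
\end{lemma}

\begin{proof}
Orient the faces coherently and let $\partial$ be the boundary matrix from faces to
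edges. Its transpose is the incidence matrix of an orientation of the dual graph,
so it is totally unimodular. Hence the polytope of cocycles in the definition of
$P_A$ has integral vertices, and so does its image $P_A$.

Let $z\in\Z^E$ be a circulation representing $\gamma\notin H_A$. By linear
programming duality,
\[
 \max_{\varphi\in P_A}\varphi(\gamma)
 =\min_b\sum_{e\notin A}\bigl|(z-\partial b)(e)\bigr|,
\]
where $b$ ranges over real vectors indexed by the faces. By total unimodularity the
minimum is attained at an integral $b$. The integral circulation $z-\partial b$ is a
sum of cycles with no cancellation on any edge. It represents $\gamma$, so one of
these cycles has its class outside $H_A$. Thus the minimum is at least $s$.

Taking $s=1$ shows that every $\gamma\notin H_A$ has non-zero image under a
homomorphism $H\to\R$ that vanishes on $H_A$. So $H/H_A$ is torsion-free.
\end{proof}

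\subsection{Monodromy}

From now on $G$ is Eulerian. Color the vertices of one face of $\wt G$ by the
elements of $\Z_3$ and propagate the coloring across edges. This is consistent
around each vertex because the degrees are even. Since the cover is simply
connected, we get a proper coloring $c\colon\wt V\to\Z_3$, unique up to a
permutation of the colors. Every permutation of $\Z_3$ is affine, so
\begin{equation}\label{eq:mono}
 c(\gamma v)=\varepsilon(\gamma)c(v)+k(\gamma)
 \qquad(\gamma\in\pi,\ v\in\wt V)
\end{equation}
with $\varepsilon(\gamma)\in\{\pm1\}$ and $k(\gamma)\in\Z_3$. This defines a
homomorphism $\pi\to S_3$, whose image is the \emph{monodromy group}
(compare~\cite{HRS}). Define $\sigma\colon H\to\Z_2$ by $\varepsilon=(-1)^\sigma$.

The faces of $\wt G$ are properly $2$-colored according to whether the colors
$0,1,2$ appear clockwise or counterclockwise. This $2$-coloring is unique up to a
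swap, and $\gamma$ preserves it exactly when $\varepsilon(\gamma)=1$. So the dual
graph of $G$ is bipartite if and only if $\sigma=0$.

When $\sigma=0$, the map $k$ is a homomorphism $H\to\Z_3$. In this case we always
direct an edge from $u$ to $v$ if $c(v)=c(u)+1$. This orientation descends to $G$
and makes every face a directed triangle.

\begin{lemma}\label{lem:cyclic}
Let $\sigma=0$. Suppose that $\omega$ is a cocycle with $\omega\le1$ on every edge,
and that $[\omega]$ is integral, with $[\omega]\equiv k\pmod3$ and
$[\omega]\equiv0\pmod4$. Then $G$ is $4$-colorable.
\end{lemma}

\begin{proof}
Let $f$ be a potential of $\omega$. Let $h(v)$ be the largest integer that is at
most $f(v)$ and congruent to $c(v)$ modulo $3$. Since $[\omega]\equiv k\pmod3$, we
have $h(\gamma v)=h(v)+[\omega](\gamma)$. So $h\bmod4$ is a function on $V$.

For an edge directed from $u$ to $v$ we have $h(v)\le f(v)\le f(u)+1<h(u)+4$ and
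$h(v)-h(u)\equiv1\pmod3$. Hence $h(v)-h(u)\le1$. The three differences around a face
sum to zero, so each of them is $1$ or $-2$. Thus $h\bmod4$ is a proper coloring.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $U\subseteq V$, and let $c'\colon\wt U\to\Z_3=\{0,1,-1\}$ be a proper coloring
with $c'(\gamma v)=\varepsilon(\gamma)c'(v)$. Let $\omega$ be a cocycle of $G$ with
$|\omega|\le\frac13$ whose class is integral and congruent to $\sigma$ modulo $2$.
Then $G[U]$ has a proper $4$-coloring $\chi$ with the following property: on any
subset of $\wt U$ on which a potential of $\omega$ is constant, $\chi$ is the
composition of $c'$ with an injection of $\Z_3$ into the four colors.
\end{lemma}

\begin{proof}
Let $f$ be a potential of $\omega$. Put $\chi(v)=3$ if $c'(v)=0$. Otherwise regard
$c'(v)=\pm1$ as an integer and put
\[
 \chi(v)=\Bigl\lfloor \tfrac32f(v)+\tfrac34c'(v)\Bigr\rfloor\bmod3\ \in\{0,1,2\}.
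\]
Replace $v$ by $\gamma v$. Modulo $3$, both summands are unchanged if
$\varepsilon(\gamma)=1$, and both change by $\frac32$ if $\varepsilon(\gamma)=-1$.
So $\chi$ is $\pi$-invariant. For adjacent vertices with $c'\ne0$, the arguments of
the floor differ in absolute value by a number in $[1,2]$, so the floors differ by
$1$ or $2$. Thus $\chi$ is proper. The last property is clear from the formula.
\end{proof}

If the monodromy group has order two, we add a constant to $c$ so that the fixed
color is $0$. Then $k=0$, and we may take $U=V$ and $c'=c$ in
Lemma~\ref{lem:twist}.

\section{A lemma on lattice polygons}

\begin{lemma}\label{lem:polygon}
Let $\tau\in\Z^2\setminus3\Z^2$. Let $N$ be a convex polygon with vertices in
$\tau+3\Z^2$, and let $P=-P$ be an $8$-wide convex polygon with vertices in $\Z^2$,
such that
\[
 -\tfrac12N\subseteq P\subseteq N.
\]
If $N$ contains no point of $4\tau+12\Z^2$, then in a suitable basis of $\Z^2$ the
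polygon $N$ is the triangle with vertices
\[
 n_1=(11,2),\qquad n_2=(-13,11),\qquad n_3=(2,-13).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: coordinates.}
By Theorem~\ref{thm:sch}, $\pm6e\in P$ for a primitive vector $e$. Since
$\pm4e\in N$, we have $\tau\not\equiv\pm e\pmod3$. Choose a basis in which
$e=(0,1)$. The first coordinate of $\tau$ is then not divisible by $3$. After a map
$(a,b)\mapsto(\pm a,b+ja)$ with $j\in\Z$, we may assume that
$\tau\equiv(-1,-1)\pmod3$.

The map $(a,b)\mapsto(x,y)=\frac13(a+4,b+4)$ sends $\tau+3\Z^2$ to $\Z^2$, sends
$4\tau+12\Z^2$ to $4\Z^2$, and sends the origin to $o=(\frac43,\frac43)$. Let $Q$
and $K$ be the images of $N$ and $P$, and put $z=4-x-y$. The hypotheses give the
following.
\begin{enumerate}
\item[(a)] $Q$ has integer vertices and contains no point of $4\Z^2$.
\item[(b)] $K\subseteq Q$ has vertices in $\frac13\Z^2$ and is invariant under
 $p\mapsto\bar p=(\frac83,\frac83)-p$.
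\item[(c)] If $q\in Q$, then $q^*=(2,2)-\frac12q\in Q$.
\item[(d)] Each of $x,y,z$ takes the values $4$ and $-\frac43$ on $K$.
\end{enumerate}
Property (d) holds because $P$ is $8$-wide and $x=y=z=\frac43$ at $o$. An affine
automorphism of $\Z^2$ that fixes $o$ and preserves $4\Z^2$ amounts to a further
change of the original basis, so (a)--(d) remain true after applying it. The
permutations of $x,y,z$ are such maps, as are the shears
$(x,y)\mapsto(x,y+j(3x-4))$ with $j\in\Z$.

The polygon $K$ contains the images $(\frac43,-\frac23)$ and
$(\frac43,\frac{10}3)$ of $\mp6e$, and it contains a point $(4,t)$. The shears and
the exchange of $y$ and $z$ preserve the first pair of points, and replace $t$ by
$t+8j$ and $-t$ respectively. So we may assume $0\le t\le4$. By (b),
$(-\frac43,\frac83-t)\in K$. Taking midpoints, $K$ contains $(0,1-\frac t2)$ and
$(0,3-\frac t2)$, and hence $(0,1)$. It also contains $(\frac43,0)$ and
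$(\frac43,\frac83)$. Therefore:
\begin{enumerate}
\item[(e)] $Q$ meets the relative interior of each side of the triangle
 $\{x,y,z\ge0\}$.
\end{enumerate}
From here on we use only (a)--(e), which are symmetric in $x,y,z$.

\medskip\noindent\emph{Step 2: reduction to two cases.}
Write $x\to y$ if every point of $Q$ with $x\ge4$ has $y>0$, and similarly for the
other ordered pairs of letters. We claim that $x\to y$ or $x\to z$. By (d) and (a),
$Q$ contains a point $(4,t)$ with $t\neq0$. Exchanging $y$ and $z$ if necessary,
assume $t>0$. By (e), $Q$ contains a point $(a,0)$ with $a<4$. The convex hull of
these two points and any point with $x\ge4$ and $y\le0$ contains $(4,0)$. So (a)
gives $x\to y$, proving the claim.

By symmetry an arrow leaves each of the three letters. Hence there is a directed
path through all three. After permuting the letters we may assume that
\[
 z\to x\to y,\qquad\text{and that}\qquad y\to x\ \text{ or }\ y\to z.
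\]
A point with $x\le0$ and $y\le0$ has $z\ge4$. So the first two arrows imply that
\begin{equation}\label{eq:bottom}
 \text{every point of $Q$ with $y\le0$ has $0<x<4$.}
\end{equation}
We record three consequences.
\begin{enumerate}
\item[(i)] \emph{Suppose $Q$ has a point $b$ with $y<0$ and $x-y\ge4$. If $q\in Q$
 is an integer point with $x\ge5$ and $x+y\le7$, then $q=(5,2)$.}
 Indeed, $q$ has $y>0$. If it had $x-y\ge4$, the segment $bq$ would cross the line
 $y=0$ at a point with $x\ge4$. So $y\ge x-3\ge2$, which forces $q=(5,2)$.
\item[(ii)] \emph{If $Q$ has no integer point with $x\ge5$, then every point of $Q$
 with $x\ge4$ has $y\ge1$.}
 Such a point is a convex combination of vertices with $x=4$, and these have
 $y\ge1$.
\item[(iii)] \emph{If $(5,2)\in Q$, then every integer point of $Q$ with $x=3$ has
 $y\ge-1$.}
 Otherwise the midpoint of the two points has $x=4$ and $y\le0$.
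\end{enumerate}

\noindent\emph{Step 3: the case $y\to x$ is impossible.}
The arrows $y\to x$ and $z\to x$ say that
\begin{equation}\label{eq:left}
 \text{every point of $Q$ with $x\le0$ has $-x<y<4$.}
\end{equation}
By (d), $Q$ has an integer point with $x\le-2$. By \eqref{eq:left}, the only
possibility is $(-2,3)$. We claim that
\begin{equation}\label{eq:line}
 3x+2y>0\quad\text{on }Q\setminus\{(-2,3)\}.
\end{equation}
As $3x+2y$ vanishes at $(-2,3)$, it suffices to check the other integer points of
$Q$. For $x\in\{-1,0\}$ the inequality follows from \eqref{eq:left}. For $x>0$, the
segment from $(x,y)$ to $(-2,3)$ crosses the vertical axis at height
$(3x+2y)/(x+2)$, and this is positive by \eqref{eq:left}.

By (d), $Q$ has an integer point $b$ with $y\le-2$. By \eqref{eq:line} it has
$x\ge2$, so $x-y\ge4$ at $b$. If $q=(x,y)\in Q$ is an integer point with $x\ge5$,
then $q^*$ has negative first coordinate, and \eqref{eq:left} applied to $q^*$ gives
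$x+y<8$. By (i), the only possible integer point of $Q$ with $x\ge5$ is $(5,2)$.

Next we show that every point of $Q$ with $x\ge4$ has $y\ge\frac12$. If
$(5,2)\notin Q$, this follows from (ii). If $(5,2)\in Q$, then
\eqref{eq:bottom}, \eqref{eq:line} and (iii) give these bounds for the integer
points of $Q$:
\[
\begin{array}{c|ccccc}
 x & \le1&2&3&4&5\\\hline
 y\ge & -1&-2&-1&1&2
\end{array}
\]
Thus $3x-2y\le11$ on $Q$, and the assertion follows again.

Let $p$ be a vertex of $K$ with $x\ge4$. Its second coordinate is at least
$\frac12$ and lies in $\frac13\Z$, so it is at least $\frac23$. Then $\bar p\in Q$
has $x\le-\frac43$ and $y\le2$. This contradicts \eqref{eq:line}.

\medskip\noindent\emph{Step 4: the case $y\to z$.}
Now $x\to y\to z\to x$, so everything we prove remains true when $x,y,z$ are
permuted cyclically.

If $q\in Q$ had $y\le-4$, it would have $z>4$ by \eqref{eq:bottom}. Then $q^*$ would
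have $y\ge4$ and $z<0$, contrary to $y\to z$. Hence
\begin{equation}\label{eq:three}
 x,y,z\ge-3\quad\text{at every integer point of }Q.
\end{equation}
By (d), $K$ contains a point $(-t,4)$. Its $z$-coordinate is $t$, so $t>0$. By (b),
\[
 b=\bigl(\tfrac83+t,\,-\tfrac43\bigr)\in Q,
\]
and $x-y>4$ at $b$. By (i) and \eqref{eq:three}, the only possible integer point of
$Q$ with $x\ge5$ is $(5,2)$. By cyclic symmetry, the only possible one with $y\ge5$
is $(-3,5)$, and the only possible one with $z\ge5$ is $(2,-3)$.

Suppose that $(-3,5)\notin Q$. The cyclic shift of (ii) gives $t\ge1$, so
$4x-y\ge16$ at $b$. By \eqref{eq:bottom} and \eqref{eq:three}, all integer points of
$Q$ with $x\le4$ satisfy $4x-y\le15$. Hence $(5,2)\in Q$. But then
$\frac35b+\frac25(5,2)$ is a point of $Q$ with $y=0$ and $x\ge\frac{21}5$, contrary
to \eqref{eq:bottom}.

Thus $(-3,5)\in Q$. By cyclic symmetry, $Q$ also contains $(5,2)$ and $(2,-3)$. The
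integer points of $Q$ now satisfy
\[
\begin{array}{c|cccc}
 x & \le2&3&4&5\\\hline
 y\ge & -3&-1&1&2
\end{array}
\]
by \eqref{eq:bottom}, \eqref{eq:three} and (iii). So $Q$ lies in the half-plane
$5x-3y\le19$, whose boundary passes through $(2,-3)$ and $(5,2)$. Applying cyclic
symmetry once more, $Q$ is the triangle with vertices $(5,2)$, $(-3,5)$, $(2,-3)$.
The map $(x,y)\mapsto(3x-4,3y-4)$ takes these points to $n_1,n_2,n_3$.
\end{proof}

\section{The torus}

The exceptional triangle leads to the Cayley graph
$\Gamma_{49}=\Gamma(\Z_{49},\{1,18,19\})$, in which two residues are adjacent if
they differ by $\pm1$, $\pm18$ or $\pm19$. The next lemma is contained in the
classification of Yeh and Zhu~\cite{YZ}. We give an explicit coloring.

\begin{lemma}\label{lem:49}
The graph $\Gamma_{49}$ is $4$-colorable.
\end{lemma}

\begin{proof}
The first row below lists the colors $w_0,\dots,w_{48}$. The other rows are its
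cyclic shifts by $18$ and $19$.
\begin{center}
\begin{tabular}{ll}
$w_i$      & \texttt{0102132 3103010 2013232 1321023 1232313 2010321 3231201}\\
$w_{i+18}$ & \texttt{2321321 0231232 3132010 3213231 2010102 1323103 0102013}\\
$w_{i+19}$ & \texttt{3213210 2312323 1320103 2132312 0101021 3231030 1020132}
\end{tabular}
\end{center}
Every column has three distinct entries. This checks the differences $18$, $19$
and~$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $G$ be an Eulerian triangulation of the torus with $r\ge8$. Identify
$\Hom(H,\Z)$ with $\Z^2$. By Lemma~\ref{lem:dual}, $P=P_\emptyset$ is an $8$-wide
polygon with integer vertices. The group $\pi$ is abelian, so the monodromy group
has order $1$, $2$ or $3$. If the order is $1$, then $c$ is a $3$-coloring of $G$.

\medskip\noindent\emph{Order two.}
Represent $\sigma\ne0$ by a vector $\sigma_0\in\Z^2$. By Theorem~\ref{thm:sch} we
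may choose the basis so that $(0,\pm6)\in P$. We claim that $P$ meets
$3\sigma_0+6\Z^2$. If the first coordinate of $\sigma_0$ is even, then $(0,3)$ is a
common point. Suppose it is odd. As $P$ contains a point with first coordinate $8$,
it meets the line $\{3\}\times\R$ in a segment of length at least
$12\cdot\frac58>6$. This segment contains a point of $3\sigma_0+6\Z^2$.

So there is a cocycle $\omega$ with $|\omega|\le1$ and
$[\omega]\in3\sigma_0+6\Z^2$. Lemma~\ref{lem:twist}, applied to $\omega/3$, gives a
$4$-coloring of $G$.

\medskip\noindent\emph{Order three.}
Here $\sigma=0$, every face is a directed triangle, and the dual graph $G^*$ is
cubic and bipartite. Represent $k$ by $\tau\in\Z^2\setminus3\Z^2$, and let
\[
 N=\{[\omega]:\ \omega\text{ is a cocycle with }\omega\le1\text{ on every edge}\}.
\]
The three values of such a cocycle on a face sum to zero, so $-2\le\omega\le1$.
Therefore $-\frac12N\subseteq P\subseteq N$.

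Identify the edges of $G$ with those of $G^*$. The map
$\omega\mapsto(1-\omega)/3$ is a bijection from the cocycles with $\omega\le1$ to
the fractional perfect matchings of $G^*$. Since $G^*$ is bipartite, these are the
convex combinations of perfect matchings. Hence $N$ is the convex hull of the
classes of the cocycles
\[
 \omega_M(e)=\begin{cases}-2&\text{if }e\in M,\\ 1&\text{if }e\notin M,\end{cases}
\]
where $M$ ranges over the perfect matchings of $G^*$. Modulo $3$, the cocycle
$\omega_M$ equals the increment of $c$ along every edge. So
$[\omega_M]\in\tau+3\Z^2$, and the vertices of $N$ lie in this coset.

If $N$ meets $4\tau+12\Z^2$, then $G$ is $4$-colorable by Lemma~\ref{lem:cyclic}.
Otherwise, by Lemma~\ref{lem:polygon}, we may assume that $N$ is the triangle
$n_1n_2n_3$.

Choose a perfect matching $M_1$ with $[\omega_{M_1}]=n_1$. The graph $G^*-M_1$ is
$2$-regular and bipartite, so it splits into perfect matchings $M_2$ and $M_3$. As
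$\omega_{M_1}+\omega_{M_2}+\omega_{M_3}=0$, we have
\[
 [\omega_{M_2}]+[\omega_{M_3}]=-n_1=n_2+n_3 .
\]
The midpoint of these two points of $N$ lies on the side $n_2n_3$, so both points
lie on that side. The vector $(n_3-n_2)/3=(5,-8)$ is primitive, so the only points
of $\tau+3\Z^2$ on the side are its ends. After exchanging $M_2$ and $M_3$ if
necessary, $[\omega_{M_i}]=n_i$ for $i=1,2,3$.

Put $(\alpha_1,\alpha_2,\alpha_3)=(1,30,18)$ and consider the integer cocycle
$\omega=16\sum_i\alpha_i\omega_{M_i}$. Its class is
\[
 16(n_1+30n_2+18n_3)=16\,(-343,\,98)\equiv(0,0)\pmod{49}.
\]
So an integer potential of $\omega$, reduced modulo $49$, is a map $V\to\Z_{49}$. On
an edge of $M_i$ we have $\omega=16(49-3\alpha_i)\equiv\alpha_i\pmod{49}$. Since
$30\equiv-19$, the map is a homomorphism $G\to\Gamma_{49}$. By Lemma~\ref{lem:49},
$G$ is $4$-colorable.

This proves $r_1\le8$. The graph $\Gamma(\Z_{37},\{1,10,11\})$ shows that
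$r_1\ge8$~\cite{BKLS}.
\end{proof}

\section{Higher genus}\label{sec:genus}

When $g\ge2$, the monodromy group can be all of $S_3$. In that case we cover $G$ by
two parts, color each by Lemma~\ref{lem:twist}, and join the colorings across a
$3$-colorable band.

Fix $g\ge1$ and define the integers
\[
 \Phi=\bigl\lceil 4C_0\,g\,(1+\log 4g)\bigr\rceil,\qquad s=6\Phi,\qquad
 m=\lfloor\log_2g\rfloor+2,\qquad D=ms .
\]

\begin{lemma}\label{lem:lift}
Consider a triangulation of an orientable surface of genus at most $2g$, with first
homology group $H$. Let $A$ be an $s'$-closed set of edges, where $s'\ge1$, and let
$\theta\colon H\to\Z_q$ be a homomorphism vanishing on $H_A$. Then there is a
cocycle $\omega$ that vanishes on $A$, satisfies $|\omega|\le q\Phi/s'$, and has an
integral class congruent to $\theta$ modulo $q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dual}, $H/H_A$ is free of rank at most $4g$. So $\theta$ lifts to
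an element $\theta_0$ of the lattice $\Lambda=\Hom(H/H_A,\Z)$. If $\Lambda=0$, take
$\omega=0$. Otherwise $P_A$ is a polytope in $\Lambda\otimes\R$ with vertices in
$\Lambda$. By Lemma~\ref{lem:dual}, no non-zero element of $H/H_A$ annihilates it,
so it is full-dimensional, and it is $s'$-wide. Theorem~\ref{thm:ban} gives
$\lambda\in\Lambda$ with $\theta_0/q-\lambda\in(\Phi/s')P_A$. Thus
$\theta_0-q\lambda\in(q\Phi/s')P_A$, as required.
\end{proof}

\begin{lemma}\label{lem:closure}
Suppose that $G$ has genus $g$ and $r>2D$. Every $A_0\subseteq E$ is contained in an
$s$-closed set $A$ such that every vertex incident with $A$ is within distance $D$
of a vertex incident with $A_0$.
\end{lemma}

\begin{proof}
Choose $A\supseteq A_0$ maximizing $s\cdot\rank H_A-|A\setminus A_0|$, and put
$F=A\setminus A_0$. Comparison with $A_0$ gives $|F|\le2gs$. Since $H/H_A$ is
torsion-free, adding a cycle whose class is outside $H_A$ increases the rank. By
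maximality such a cycle has at least $s$ edges outside $A$. So $A$ is $s$-closed.

Maximality also gives three properties, in which degrees are taken in $A$.
\begin{itemize}
\item No edge of $F$ has an end of degree one, since deleting such an edge does not
 change $H_A$.
\item $F$ contains no contractible cycle, since deleting one edge of such a cycle
 does not change $H_A$. So every cycle in $F$ is longer than $2D$.
\item $F$ contains no path with $s+1$ edges whose internal vertices all have degree
 two, since deleting such a path lowers the rank by at most one.
\end{itemize}

Suppose that a vertex $v$ incident with $A$ has distance more than $D$ from all
vertices incident with $A_0$. Consider the non-backtracking walks in $A$ that start
at $v$ and have length at most $D$. They use only edges of $F$. By the second
property they are paths, and distinct walks have distinct ends.

Let $a_j$ be the number of these walks of length $j$. By the first property,
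$a_1\ge2$ and every walk of length less than $D$ can be extended, so $a_j\ge2$ for
$1\le j\le D$. By the third property, $a_{j+s}\ge2a_j$ for $1\le j\le D-s$. Hence
$a_j\ge2^m$ for each of the $s$ values of $j$ with $D-s<j\le D$. So the component of
$F$ containing $v$ has at least $2^ms$ other vertices. This gives
$|F|\ge2^ms>2gs$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Let $G$ be an Eulerian triangulation of the orientable surface of genus $g$.

First suppose that the monodromy group is not $S_3$ and that $r\ge12\Phi$. We apply
Lemma~\ref{lem:lift} with $A=\emptyset$ and $s'=r$. If $\sigma=0$, take $\theta=k$
and $q=3$. Then $|\omega|\le\frac14$, and Lemma~\ref{lem:cyclic} applies to
$4\omega$. If the monodromy group has order two, take $\theta=\sigma$ and $q=2$.
Then Lemma~\ref{lem:twist} applies to $\omega$. In both cases $G$ is $4$-colorable.
Since $\Phi=O(g\log(g+1))$, and $\sigma=0$ when the faces can be properly
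$2$-colored, this proves the second assertion of the theorem.

It remains to show that $G$ is $4$-colorable if the monodromy group is $S_3$ and
\[
 r\ge24\Phi(D+8).
\]
The right-hand side is $O(g^2\log^3(g+1))$. Put $\delta=1/(4(D+8))$, so that
$6\Phi/r\le\delta$.

\medskip\noindent\emph{Step 1: lifting the monodromy to the real line.}
We construct $f\colon\wt V\to\R$ that changes by at most $\delta$ along each edge,
such that for every $\gamma\in\pi$ there is an integer $\kappa(\gamma)$ with
\begin{equation}\label{eq:dihedral}
 f(\gamma v)=\varepsilon(\gamma)f(v)+\kappa(\gamma)\quad(v\in\wt V),
 \qquad\kappa(\gamma)\equiv k(\gamma)\pmod3 .
\end{equation}

Let $\pi^+=\ker\varepsilon$. The double cover $\wt G/\pi^+$ has genus $2g-1$ and has
no non-contractible cycle shorter than $r$. The restriction of $k$ to $\pi^+$ is a
homomorphism. Apply Lemma~\ref{lem:lift} to the double cover with $A=\emptyset$,
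$s'=r$ and $\theta=-k$, and take a potential $f_0$. It changes by at most
$3\Phi/r\le\delta/2$ along each edge, and for $\gamma\in\pi^+$ it satisfies
$f_0(\gamma v)=f_0(v)+\psi(\gamma)$ with an integer
$\psi(\gamma)\equiv-k(\gamma)\pmod3$.

Choose $\beta\in\pi$ with $\varepsilon(\beta)=-1$ and $k(\beta)=0$, and put
$f(v)=f_0(v)-f_0(\beta v)$. For $\gamma\in\pi^+$ we have
$k(\beta\gamma\beta^{-1})=-k(\gamma)$, and therefore
\[
 f(\gamma v)-f(v)=\psi(\gamma)-\psi(\beta\gamma\beta^{-1})
 \equiv-2k(\gamma)\equiv k(\gamma)\pmod3 .
\]
Also $f(\beta v)=-f(v)-\psi(\beta^2)$, and $\psi(\beta^2)\equiv-k(\beta^2)=0$. So
\eqref{eq:dihedral} holds for $\pi^+$ and for $\beta$. These generate $\pi$, and
\eqref{eq:dihedral} is preserved under composition.

\medskip\noindent\emph{Step 2: the band.}
By \eqref{eq:dihedral}, the distance $t(v)\in[0,\frac12]$ from $f(v)$ to $\Z$ is a
function on $V$. Define the \emph{level} of $v$ by
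$\ell(v)=\lfloor(t(v)-\frac14)/\delta\rfloor$. The levels of adjacent vertices
differ by at most one. Put
\[
 U_0=\{\ell\le6\},\qquad U_1=\{\ell\ge0\},\qquad B=U_0\cap U_1,
\]
and let $B^+$ be the set of vertices within distance $D$ of $B$. On $B^+$ we have
\[
 8\delta=\tfrac14-D\delta\le t<\tfrac14+(D+7)\delta=\tfrac12-\delta .
\]
So along a walk in $\wt{B^+}$, the function $f$ stays in one interval of
$\R\setminus\frac12\Z$. A map $x\mapsto\pm x+\kappa$ with $\kappa\in\Z$ that sends a
point of such an interval into the same interval is the identity. Hence
\begin{equation}\label{eq:trivial}
 \text{if $v$ and $\gamma v$ are joined by a walk in $\wt{B^+}$, then
 $\varepsilon(\gamma)=1$ and $k(\gamma)=0$.}
\end{equation}

Apply Lemma~\ref{lem:closure} to $A_0=E(G[B])$. The resulting $s$-closed set $A$
lies in $G[B^+]$, so $\sigma$ vanishes on $H_A$ by \eqref{eq:trivial}.
Lemma~\ref{lem:lift} now gives a cocycle $\omega$ of $G$ that vanishes on $G[B]$,
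satisfies $|\omega|\le2\Phi/s=\frac13$, and has an integral class congruent to
$\sigma$ modulo $2$.

\medskip\noindent\emph{Step 3: coloring the two parts.}
On $\wt U_0$, the distance from $f$ to $\frac12+\Z$ exceeds $\delta$. On $\wt U_1$,
the distance from $f$ to $\Z$ exceeds $\delta$. So $\lfloor f+\frac12\rfloor$ is
constant on each component of $\wt G[\wt U_0]$, and $\lfloor f\rfloor$ is constant
on each component of $\wt G[\wt U_1]$. Therefore
\[
 c_0=c-\lfloor f+\tfrac12\rfloor\ \text{ on }\wt U_0,\qquad
 c_1=c-\lfloor f\rfloor+1\ \text{ on }\wt U_1
\]
are proper colorings with values in $\Z_3$. We have
$\lfloor-x+\frac12\rfloor=-\lfloor x+\frac12\rfloor$ for $x\notin\frac12+\Z$, and
$\lfloor-x\rfloor=-\lfloor x\rfloor-1$ for $x\notin\Z$. Together with
\eqref{eq:mono} and \eqref{eq:dihedral}, this gives
$c_i(\gamma v)=\varepsilon(\gamma)c_i(v)$ in $\Z_3$ for $i=0,1$.
Lemma~\ref{lem:twist}, applied to $c_i$ and $\omega$, yields a proper $4$-coloring
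$\chi_i$ of $G[U_i]$.

\medskip\noindent\emph{Step 4: joining the colorings.}
Let $X$ be a component of $G[B]$, and let $X'$ be a component of its preimage in
$\wt G$. By \eqref{eq:trivial}, the restriction of $c$ to $X'$ descends to a proper
$3$-coloring $c_X$ of $X$. The functions $c_0-c$ and $c_1-c$ are constant on $X'$,
and so is a potential of $\omega$. By Lemma~\ref{lem:twist}, there are injections
$j_0,j_6\colon\Z_3\to\{0,1,2,3\}$ such that $\chi_0=j_0\circ c_X$ and
$\chi_1=j_6\circ c_X$ on $X$.

There is a sequence of injections $j_0,j_1,\dots,j_6$ in which consecutive terms
differ in at most one argument. To obtain it, treat the three arguments in turn. If
the color wanted for an argument is held by another argument, first move the latter
to the unused color. Then assign the wanted color. This takes at most two steps per
argument and does not disturb the arguments already treated.

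For distinct $a,b\in\Z_3$ we have $j_i(a)\ne j_{i+1}(b)$, because the two injections
agree on at least one of $a$ and $b$. So giving each $v\in X$ the color
$j_{\ell(v)}(c_X(v))$ colors $X$ properly. Do this for every component $X$. Use
$\chi_0$ on the vertices with $\ell<0$ and $\chi_1$ on those with $\ell>6$.

The resulting coloring agrees with $\chi_0$ on $\{\ell\le0\}$ and with $\chi_1$ on
$\{\ell\ge6\}$. Every edge of $G$ has both ends in one of these two sets or both
ends in $B$. Hence it is a proper $4$-coloring of $G$.
\end{proof}

\end{document}
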